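\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uL}{\underline{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{Non-backtracking spectra of sparse random hypergraphs:\\ a second moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Stephan and Zhu on the non-backtracking spectrum of the sparse hypergraph stochastic block model, which for graphs is due to Bordenave, Lelarge and Massouli\'e. We write down an approximate inverse of a centered non-backtracking operator, as a sum over walks with at most one cycle. Its error is small in Frobenius norm, by a second moment computation. This reduces the spectrum outside the bulk to the zeros of an $r\times r$ determinant, where $r$ is the number of blocks. The proof needs no high traces, no coupling with a branching process, and no perturbation theory for matrix powers. It also bounds the bulk radius with a polynomially small error, and the same construction gives the eigenvector overlaps.
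\end{abstract}

\section{Introduction}

In a sparse stochastic block model, communities can be detected from the leading eigenvectors of the non-backtracking matrix as soon as the signal exceeds the Kesten--Stigum threshold. This was predicted by Krzakala et al.\ \cite{K13} and proved by Bordenave, Lelarge and Massouli\'e \cite{BLM}. Angelini et al.\ \cite{ACKZ} made the analogous prediction for the hypergraph stochastic block model (HSBM). Pal and Zhu \cite{PZ} reached the threshold for two symmetric blocks with a different matrix. Stephan and Zhu \cite{SZ} then established the predicted non-backtracking spectrum for any number of blocks and a general probability tensor. Their result was recently extended to non-uniform hypergraphs by Fernandez, Stephan and Zhu \cite{FSZ}.

The proofs in \cite{BLM,SZ,FSZ} share one plan. A logarithmic power of the matrix is decomposed into several pieces, which are bounded by the high trace method. Approximate eigenvectors are studied by coupling neighborhoods with a Galton--Watson process and proving concentration for local functionals. A perturbation theorem for non-normal matrices then combines the two parts. Shorter routes exist for some other models. The characteristic polynomial method \cite{BCG,Coste} treats matrices with independent entries, including sparse directed graphs. The polynomial method \cite{CGTV} treats random permutations, including a regular block model \cite{Bowen}. We are not aware of a proof of the theorem of \cite{SZ} by either method.

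In this paper we prove that theorem using one approximate matrix identity and one count of walks. The proof is self-contained and occupies Sections~\ref{sec:prelim}--\ref{sec:prop}. Earlier work on which it draws is described in Section~\ref{sec:overview}.

\subsection{Hypergraphs and the non-backtracking operator}

Let $q\ge2$. A \emph{$q$-uniform hypergraph} $G=(V,H)$ consists of the vertex set $V=[n]$ and a family $H$ of $q$-element subsets of $V$, its \emph{hyperedges}. For $x\neq y$, let $A_{xy}$ be the number of hyperedges containing both $x$ and $y$, and put $A_{xx}=0$. Let $D$ be the diagonal matrix of degrees. We write $\vec H$ for the set of pairs $x\to e$ with $x\in e\in H$.

\begin{definition}[Non-backtracking operator]
The matrix $B$ has rows and columns in $\vec H$, and
\[
B_{(x\to e),(y\to f)}=\ind\{y\in e\setminus\{x\},\ f\ne e\}.
\]
\end{definition}

\subsection{Hypergraph stochastic block model}

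\begin{definition}[HSBM]
Fix a symmetric nonnegative tensor $(p_{i_1,\dots,i_q})$ indexed by $[r]^q$ and positive proportions $\pi_1,\dots,\pi_r$. Let $\sigma:V\to[r]$ give type $i$ to $\pi_in$ vertices. Each $q$-set $e=\{x_1,\dots,x_q\}$ belongs to $H$, independently of the others, with probability
\[
p_e=p_{\sigma(x_1),\dots,\sigma(x_q)}\Big/\binom{n}{q-1}.
\]
\end{definition}

Define the $r\times r$ matrices
\[
D^{(2)}_{ij}=\sum_{i_3,\dots,i_q\in[r]}p_{i,j,i_3,\dots,i_q}\,\pi_{i_3}\cdots\pi_{i_q},
\qquad Q_{ij}=D^{(2)}_{ij}\pi_j .
\]
We work under the hypotheses of \cite{SZ}.

\begin{assumption}\label{ass}
All rows of $Q$ have the same sum $d$, and $(q-1)d>1$.
\end{assumption}

The matrix $Q$ is self-adjoint on $\ell^2(\pi)$. Let $d=\mu_1\ge|\mu_2|\ge\dots\ge|\mu_r|$ be its eigenvalues, and let $\phi_1,\dots,\phi_r$ be real eigenvectors, orthonormal in $\ell^2(\pi)$. For $\phi\in\mathbb C^r$ we write $\tilde\phi=\phi\circ\sigma\in\mathbb C^n$. Set
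\[
\theta=(q-1)d,\qquad \nu_i=(q-1)\mu_i,\qquad r_0=\#\{i:\nu_i^2>\theta\}.
\]
Thus $r_0\geq 1$ counts the eigenvalues above the Kesten--Stigum threshold $(q-1)\mu_i^2>d$.

\section{Main results}

\subsection{Spectrum of the non-backtracking matrix}

We list the eigenvalues $\lambda_i(B)$ with algebraic multiplicity, by decreasing modulus. If $Q$ has two opposite eigenvalues, the order of the corresponding $\mu_i$ is ambiguous, and the statements below hold for a suitable choice of it.

\begin{theorem}[Spectrum of $B$]\label{thm:main}
Let Assumption~\ref{ass} hold and fix $\delta\in(0,1/2)$. There is $c>0$ such that, for all large $n$, with probability at least $1-n^{-c}$:
\begin{enumerate}
\item $\lambda_i(B)=(q-1)\mu_i+O(n^{-\delta})$ for every $i\le r_0$;
\item $|\lambda_i(B)|\le(1+n^{-c})\sqrt{(q-1)d}$ for every $i>r_0$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1]{SZ}, which has an unspecified exponent in the first part and a factor $1+o(1)$ in the second.

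\subsection{Eigenvectors of the reduced matrix}

The algorithms of \cite{ACKZ,SZ} use the $2n\times2n$ matrix
\[
\tilde B=\begin{pmatrix}0&D-I\\-(q-1)I&A-(q-2)I\end{pmatrix}.
\]
Our construction also yields the overlap formula of \cite[Theorem 2]{SZ}.

\begin{theorem}[Eigenvector overlaps]\label{thm:vec}
Under Assumption~\ref{ass}, there is $c>0$ such that the following holds for all large $n$, with probability at least $1-n^{-c}$. For each $i\le r_0$, $\lambda_i(B)$ is an eigenvalue of $\tilde B$. If $u$ consists of the last $n$ entries of a corresponding eigenvector, then there is an eigenvector $\phi$ of $Q$ for $\mu_i$, real if $u$ is real, such that
\[
\frac{\langle\tilde\phi,u\rangle}{\|\tilde\phi\|\,\|u\|}
=\sqrt{\frac{1-\tau_i}{1+\frac{q-2}{(q-1)\mu_i}}}+O(n^{-c}),
\qquad \tau_i=\frac{d}{(q-1)\mu_i^2}.
\]
\end{theorem}

We do not revisit the rounding procedure of \cite{SZ} that turns these eigenvectors into a partition.

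\subsection{Proof overview and relation to earlier ideas}\label{sec:overview}

In Section~\ref{sec:prelim} we write $\det(I-zB)=\det L(z)$, where $L(z)$ is a block matrix indexed by $\vec H\sqcup V$. Centering the hypergraph amounts to a rank $r$ change of $L(z)$, which produces a matrix $\uL(z)$. Proposition~\ref{prop} in Section~\ref{sec:structure} provides an approximate inverse $\Gamma(z)$ of $\uL(z)$ for $|z|<\theta^{-1/2}$. In Section~\ref{sec:proof} we deduce both parts of Theorem~\ref{thm:main} from the argument principle.

The entries of $\Gamma(z)$ are sums over non-backtracking walks with at most one cycle. The weight of a walk has one centered factor for each \emph{distinct} hyperedge that it uses. Walks with different hyperedge sets are therefore orthogonal, and a second moment reduces to a count of single walks (Section~\ref{sec:walks}). The main error in $\uL\Gamma\approx I$ comes from walks that have just closed a second cycle. Their total variance is of order $n\cdot n^{-2}$: a factor $n$ for the starting point, and $1/n$ for each cycle. Hence the error is small even in Frobenius norm (Section~\ref{sec:prop}). Theorem~\ref{thm:vec} is proved in Appendix~\ref{sec:vec}.

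The closest precedent that we know comes from spin glasses. For a GOE matrix $X$ and $\beta<1$, Brennecke, Schertzer, Xu and Yau \cite{BSXY} show that a sum $P$ over self-avoiding paths satisfies $\E\|P(1+\beta^2-\beta X)-I\|_F^2=O(1)$. El Alaoui and Gaitonde \cite{EG} prove such a bound with the spin covariance matrix in place of $P$. In those works, the known spectrum of $X$ is an input. Here, admitting one cycle lowers the error from order $1$ to order $1/n$, so that invertibility becomes a conclusion.

Several other ingredients are borrowed. Restricting to walks with at most one cycle is the tangle-free device of \cite{Friedman,BLM}. Second moments of centered walk sums appear in \cite{MNS,HS}, and orthogonality replaces high traces in \cite{BCG,Coste}. Locating outliers through a small determinant is standard \cite{BGN,Tao}. The matrix $L(z)$ is the one behind the Ihara--Bass formula \cite{Bass}, written in the notation of \cite{SZ}.

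\section{Preliminaries}\label{sec:prelim}

Constants $C$ depend only on the model and may change from line to line, and $n$ is large. When a walk length $k$ is present,
\[
X\lesssim Y\quad\text{means}\quad X\le C(k+1)^C\,Y,\quad\text{uniformly in $k$ and $n$.}
\]
We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. Unless stated otherwise, $e$ and $f$ range over all $q$-subsets of $V$, whether or not they belong to $H$.

\paragraph{Centered variables.} Let
\[
a_e=\ind\{e\in H\},\qquad \xi_e=\frac{a_e-p_e}{1-p_e},\qquad v_e=\frac{p_e}{1-p_e}.
\]
The $\xi_e$ are independent, with mean $0$ and variance $v_e$. The normalization is chosen so that
\begin{equation}\label{eq:xi}
\xi_e=1\ \text{ if } e\in H,\qquad\qquad (1-a_e)\,\xi_e=p_e(\xi_e-1).
\end{equation}
For a set $U$ of hyperedges we write $\xi^U=\prod_{e\in U}\xi_e$, and likewise $v^U$ and $p^U$. Assumption~\ref{ass} and a count of the hyperedges through given vertices show that
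\begin{equation}\label{eq:deg}
\sum_{e\ni x}v_e=d+O(n^{-1}),\qquad
\sum_{e\supset\{y_0,\dots,y_s\}}v_e\le Cn^{-s}\quad\text{for distinct }y_0,\dots,y_s .
\end{equation}
The same holds with $p_e$ in place of $v_e$. In particular $p_e\le v_e\le C/n$.

\paragraph{The mean.} Let $\Lambda=\diag(\nu_1,\dots,\nu_r)$, and let $\Phi$ be the $n\times r$ matrix with columns $\tilde\phi_i/\sqrt n$. Then $\Phi^*\Phi=I_r$, and the entries of $\Phi$ are $O(n^{-1/2})$. The matrix $\bar A=\Phi\Lambda\Phi^*$ has entries $(q-1)D^{(2)}_{\sigma(x)\sigma(y)}/n$. These differ from the entries of $\E A$ by $O(n^{-2})$ off the diagonal and by $O(n^{-1})$ on it. Taking row sums gives
\begin{equation}\label{eq:mean}
\|\bar A-\E A\|\le C/n .
\end{equation}

\paragraph{Linearization.} Define matrices $S,T$ indexed by $V\times\vec H$, and $J$ indexed by $\vec H\times \vec H$, by
\[
S_{y,(x\to e)}=\ind\{y=x\},\qquad T_{y,(x\to e)}=\ind\{y\in e\setminus\{x\}\},\qquad
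J_{(x\to e),(y\to f)}=\ind\{e=f,\ x\ne y\}.
\]
Then $B=T^*S-J$. With rows and columns in $\vec H\sqcup V$, set
\[
L(z)=\begin{pmatrix}I+zJ&-zT^*\\-S&I\end{pmatrix},\qquad
\uL(z)=\begin{pmatrix}I+zJ&-zT^*\\-S&I+z\bar A\end{pmatrix}.
\]
Let $W=\binom{0}{\Phi}$. The Schur complement of the lower right block of $L(z)$ is $I-zB$. Hence
\begin{equation}\label{eq:lin}
\det(I-zB)=\det L(z),\qquad L(z)=\uL(z)-zW\Lambda W^* .
\end{equation}

\section{An approximate inverse of $\uL(z)$}\label{sec:structure}

All the probabilistic input to Theorem~\ref{thm:main} is contained in the following statement, proved in Section~\ref{sec:prop}.

\begin{proposition}\label{prop}
There are random square matrices $\Gamma_k$ and $R_k$, indexed by $\vec H\sqcup V$, such that $\Gamma(z)=\sum_{k\ge0}z^k\Gamma_k$ and $R(z)=\sum_{k\ge1}z^kR_k$ converge for $|z|<1$ and satisfy
\[
\uL(z)\,\Gamma(z)=I+R(z).
\]
Moreover $W^*\Gamma_0W=I_r$, and
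\begin{align}
\E\|R_k\|_F^2&\lesssim\theta^k/n,&
\E\|W^*\Gamma_k\|_F^2&\lesssim\theta^k,&
\E\|W^*\Gamma_kW\|_F^2&\lesssim\theta^k/n\quad(k\ge1),\label{eq:main}\\
\E\|R_kW\|_F^2&\lesssim\theta^k/n^2,&
\E\|\Gamma_kW\|_F^2&\lesssim\theta^k,&
\E\|\Gamma_k\|_F^2&\lesssim n\theta^k.\label{eq:extra}
\end{align}
\end{proposition}

Theorem~\ref{thm:main} follows from \eqref{eq:main}. We record \eqref{eq:extra} for Theorem~\ref{thm:vec}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\eps=n^{-\kappa}$, with $\kappa\in(0,\delta)$ to be chosen, and let $\rho=(1-\eps)\theta^{-1/2}<1$. Put
\[
Z_1=\sum_{k\ge1}\rho^k\|R_k\|_F,\qquad
Z_2=\sum_{k\ge0}\rho^k\|W^*\Gamma_k\|_F,\qquad
Z_3=\sum_{k\ge1}\rho^k\|W^*\Gamma_kW\|_F .
\]
The sum $\sum_k(k+1)^C(1-\eps)^k$ is bounded by a polynomial in $1/\eps$. So \eqref{eq:main} and the inequalities of Minkowski and Cauchy--Schwarz give
\[
\E[Z_1+Z_1Z_2+Z_3]\le C\eps^{-C}n^{-1/2}.
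\]
Take $\kappa$ so small that $C\kappa<1/2-\delta$. By Markov's inequality, for some $c\in(0,\kappa)$, with probability at least $1-n^{-c}$,
\[
Z_1+Z_1Z_2+Z_3\le n^{-\delta}.
\]
The rest of the proof is deterministic on this event.

For $|z|\le\rho$ we have $\|R(z)\|\le Z_1\le1/2$. Therefore $\uL(z)$ is invertible, and
\begin{equation}\label{eq:inverse}
\uL^{-1}=\Gamma(I+R)^{-1}=\Gamma-\Gamma(I+R)^{-1}R .
\end{equation}
The $r\times r$ matrix $M(z)=W^*\uL(z)^{-1}W$ is thus analytic on this disk, and
\begin{equation}\label{eq:M}
\|M(z)-I_r\|\le Z_3+2Z_1Z_2\le2n^{-\delta}.
\end{equation}
By \eqref{eq:lin} and the identity $\det(I-XY)=\det(I-YX)$,
\[
\det(I-zB)=\det\uL(z)\cdot\det\big(I_r-z\Lambda M(z)\big).
\]
So in the disk, $\det(I-zB)$ and the last determinant have the same zeros, with the same multiplicities.

To locate these zeros, let $\eta=3\sqrt\theta\,n^{-\delta}$ and consider
\[
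N_t(z)=I_r-z\Lambda-tz\Lambda(M(z)-I_r),\qquad 0\le t\le1 .
\]
Since $\|z\Lambda\|\le\sqrt\theta$, the last term has norm less than $\eta$. Hence $N_t(z)$ is invertible whenever $\min_i|1-z\nu_i|\ge\eta$. For $i>r_0$ we have $|1-z\nu_i|\ge\eps>\eta$ on the whole disk. All zeros of $\det N_t$ therefore lie in the small disks
\[
\{z:|1-z\nu_i|<\eta\},\qquad i\le r_0 .
\]
For large $n$, their closures lie in $\{|z|<\rho\}$ and are disjoint for distinct values of $\nu_i$. By the argument principle, the number of zeros in each small disk does not depend on $t$. At $t=0$ it equals the multiplicity of $\nu_i$.

The zeros of $\det(I-zB)$ are the reciprocals of the nonzero eigenvalues of $B$. Thus $B$ has exactly $r_0$ eigenvalues of modulus at least $1/\rho$, and they are $\nu_i+O(n^{-\delta})$ for $i\le r_0$. Since $1/\rho\le(1+n^{-c})\sqrt\theta$, the theorem follows. \qed

\section{Walks and second moment bounds}\label{sec:walks}

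\begin{definition}[Walk]
A \emph{walk} of length $k\ge0$ is a sequence $\gamma=(x_0,e_0,\dots,x_k,e_k)$ of vertices and $q$-sets, with $x_i\in e_i$ for $i\le k$ and $x_{i+1}\in e_i\setminus\{x_i\}$ for $i<k$. As an exception, we allow $e_k=\varnothing$. The walk is \emph{non-backtracking} if $e_i\ne e_{i+1}$ for all $i<k$.

The walk \emph{ends} at the vertex $x_k$ if $e_k=\varnothing$, and at $x_k\to e_k$ otherwise. It \emph{starts} at $x_0$, and also at $x_0\to e_0$ if $e_0\ne\varnothing$.
\end{definition}

Let $E(\gamma)$ be the set of distinct nonempty $e_i$. Its \emph{incidence graph} joins each $e\in E(\gamma)$ to the $q$ vertices of $e$. This graph is connected, and its number of independent cycles is
\[
g(\gamma)=(q-1)|E(\gamma)|+1-\Big|\bigcup E(\gamma)\Big| .
\]
We put $g(\gamma)=0$ if $E(\gamma)$ is empty.

\begin{definition}[Tangle-free walk]
A walk is \emph{tangle-free} if it is non-backtracking and $g(\gamma)\le1$. For $k\ge1$, let $\gamma'$ be the walk obtained by erasing $(x_0,e_0)$, and let $\cW_k$ be the set of walks of length $k$ for which $\gamma'$ is tangle-free.
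\end{definition}

The set $\cW_k$ contains all tangle-free walks of length $k$. Adding one hyperedge creates at most $q-1$ independent cycles, so $g\le q$ on $\cW_k$.

\subsection{Counting walks}

\begin{lemma}\label{lem:count}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] For every set $U$, the number of $\gamma\in\cW_k$ with $E(\gamma)=U$ is $\lesssim1$.
\item[(ii)] For $j=0,1,2$, we have $\displaystyle\sum_{\gamma\in\cW_k:\ g(\gamma)\ge j}v^{E(\gamma)}\lesssim\theta^kn^{1-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a connected graph with at most one cycle, at most three non-backtracking walks have given endpoints and given length. Indeed, at most one such walk avoids the edges of the cycle. Any other one goes straight to the cycle, follows it in one of two directions, and then goes straight to its endpoint, because it cannot turn back after leaving the cycle.

Given $U$, there are $\lesssim1$ choices for $(x_0,e_0)$, for $x_1$, for $(x_k,e_k)$, and for $E(\gamma')\in\{U,\,U\setminus\{e_0\}\}$. The part of $\gamma$ from $x_1$ to $x_k$ is a non-backtracking walk in the incidence graph of $E(\gamma')$, so at most three possibilities remain.

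(ii) Each $U=E(\gamma)$ is the hyperedge set of a non-backtracking walk of length at most $k$: take $\gamma'$ if $e_0=e_1$, and $\gamma$ otherwise. By (i), it suffices to show, for each $g\le q$, that the sets of this kind with $g$ independent cycles satisfy $\sum_Uv^U\lesssim\theta^kn^{1-g}$.

List $U$ as $f_1,\dots,f_h$ in order of first visit, and let $y_m$ be the vertex from which the walk first enters $f_m$. Put $s_1=0$ and
\[
s_m=|f_m\cap(f_1\cup\dots\cup f_{m-1})|-1\ge0\quad(m\ge2),
\qquad\text{so that}\quad s_1+\dots+s_h=g .
\]
Suppose that $s_m=0$ and $m<h$. On its first visit, the walk leaves $f_m$ through a vertex that lies in no earlier hyperedge. It does not backtrack, so the next hyperedge is new. Hence $y_{m+1}\in f_m\setminus\{y_m\}$.

Fix $h$ and $(s_m)$, choose $y_1$ in $n$ ways, and then sum successively over the pairs $(f_m,y_{m+1})$ with weight $v_{f_m}$. We use \eqref{eq:deg} at each step.
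\begin{itemize}
\item If $s_m=0$, the choice of $f_m\ni y_m$ has total weight at most $d+C/n$, and $y_{m+1}$ has $q-1$ possible values. The step contributes at most $\theta+C/n$.
\item If $s_m>0$, then $f_m$ contains $y_m$ and $s_m$ further earlier vertices, and $y_{m+1}$ has at most $qh$ possible values. The step contributes at most $(qh)^{s_m+1}Cn^{-s_m}\le(C'h^2/n)^{s_m}$.
\end{itemize}
There are at most $h^g$ sequences $(s_m)$. Also $h\le k+1$, and $h\le n+q$ by the formula for $g$. As $\theta>1$, this gives $(\theta+C/n)^h\le C\theta^k$. Therefore
\[
\sum_Uv^U\le\sum_{h\le k+1}h^g\cdot n\cdot C\theta^k\,(Ch^2/n)^g\lesssim\theta^kn^{1-g}.\qedhere
\]
\end{proof}

\subsection{Orthogonality}

Part (b) of the next lemma says that replacing the first factor $\xi_{e_0}$ by $p_{e_0}$ gains a factor $1/n$ in the second moment.

\begin{lemma}\label{lem:L2}
Let $k\ge1$ and let $F$ be a set of hyperedges. Let $\cP\subset\cW_k$ be a family of walks with $F\subset E(\gamma)$, and let $(b_\gamma)_{\gamma\in\cP}$ be numbers. All of these are deterministic.
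\begin{enumerate}
\item[(a)] We have
\[
\E\bigg[\ind\{F\subset H\}\Big|\sum_{\gamma\in\cP}b_\gamma\,\xi^{E(\gamma)}\Big|^2\bigg]
\lesssim\sum_{\gamma\in\cP}|b_\gamma|^2v^{E(\gamma)} .
\]
\item[(b)] If the walks of $\cP$ share the same $x_0$, are non-backtracking, and have $g(\gamma)\ge1$, then
\[
\E\bigg[\ind\{F\subset H\}\Big|\sum_{\gamma\in\cP}b_\gamma\,p_{e_0}\,\xi^{E(\gamma)\setminus\{e_0\}}\Big|^2\bigg]
\lesssim\frac1n\sum_{\gamma\in\cP}|b_\gamma|^2v^{E(\gamma)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On the event $F\subset H$ we have $\xi_f=1$ for all $f\in F$. Given this event, the monomials $\xi^U$ with $U\supset F$ are orthogonal, and
\[
\E\big[\ind\{F\subset H\}(\xi^U)^2\big]=p^Fv^{U\setminus F}\le v^U .
\]
For (a), group the walks by $U=E(\gamma)$ and apply Cauchy--Schwarz within each group, using Lemma~\ref{lem:count}(i).

For (b), let $\cP_U$ be the set of walks in $\cP$ with $(E(\gamma)\setminus\{e_0\})\cup F=U$. The left side is at most
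\[
\sum_Uv^U\Big(\sum_{\gamma\in\cP_U}|b_\gamma|p_{e_0}\Big)^2
\le\sum_Uv^U\Big(\sum_{\gamma\in\cP_U}p_{e_0}\Big)\Big(\sum_{\gamma\in\cP_U}|b_\gamma|^2p_{e_0}\Big).
\]
Let $\gamma\in\cP_U$. Since $g(\gamma)\ge1$, the set $e_1$ is nonempty. Since $e_1\ne e_0$, it belongs to $U$. Thus $e_0$ contains the fixed vertex $x_0$ and a second vertex $x_1\in\bigcup U$. By \eqref{eq:deg}, the sum of $p_{e_0}$ over all such $e_0$ is $\lesssim1/n$. Each $e_0$ determines $E(\gamma)=U\cup\{e_0\}$, so it arises from $\lesssim1$ walks. Hence $\sum_{\gamma\in\cP_U}p_{e_0}\lesssim1/n$. We conclude with the bound $v^Up_{e_0}\le v^{E(\gamma)}$.
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{sec:prop}

For $\alpha,\beta\in\vec H\sqcup V$, define
\[
(\Gamma_k)_{\alpha\beta}=\sum_{\gamma}\xi^{E(\gamma)},
\]
where $\gamma$ runs over the tangle-free walks of length $k$ that start at $\alpha$ and end at $\beta$. The intermediate hyperedges need not belong to $H$. For fixed $n$, Lemma~\ref{lem:count}(i) shows that $\Gamma_k$ grows at most polynomially in $k$. So $\Gamma(z)$ converges for $|z|<1$.

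\subsection{The bounds on $\Gamma_k$}

By \eqref{eq:xi}, $\Gamma_0=\left(\begin{smallmatrix}I&0\\S&I\end{smallmatrix}\right)$. The claims for $k=0$ follow, since $\E|\vec H|=O(n)$ and the entries of $W$ are $O(n^{-1/2})$.

Let $k\ge1$. Here and below, we bound a Frobenius norm by summing over all \emph{potential} entries. To each entry we apply Lemma~\ref{lem:L2}, with $F$ the set of hyperedges named in its row and column indices. The entry is present in the matrix exactly when $F\subset H$. Each walk occurs in a bounded number of entries.

Lemma~\ref{lem:L2}(a) and Lemma~\ref{lem:count}(ii) with $j=0$ now give $\E\|\Gamma_k\|_F^2\lesssim n\theta^k$. Multiplying by $W^*$ on the left, or by $W$ on the right, produces entries that are again sums over distinct walks, with an extra coefficient $O(n^{-1/2})$. Each such multiplication therefore gains a factor $1/n$. This proves all four bounds on $\Gamma_k$ in \eqref{eq:main} and \eqref{eq:extra}.

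\subsection{The bounds on $R_k$}

Define $R(z)=\uL(z)\Gamma(z)-I$. We compute its rows.

\paragraph{Rows in $\vec H$.} For $x\in e\in H$,
\[
(\uL\Gamma)_{x\to e,\,\beta}=\Gamma_{x\to e,\,\beta}-z\sum_{y\in e\setminus\{x\}}\big(\Gamma_{y,\beta}-\Gamma_{y\to e,\,\beta}\big).
\]
The difference in parentheses is a sum over the tangle-free walks from $y$ that do not begin with $e$. Prepend $(x,e)$ to these walks. This does not change their weights, because $\xi_e=1$. The resulting walks are exactly the non-backtracking walks in $\bigcup_{k\ge1}\cW_k$ from $x\to e$ to $\beta$.

The tangle-free ones cancel all terms of $\Gamma_{x\to e,\beta}$ of positive length. The term of length zero is the entry of $I$. Hence
\begin{equation}\label{eq:edge}
(R_k)_{x\to e,\,\beta}=-\sum_\gamma\xi^{E(\gamma)},
\end{equation}
where $\gamma\in\cW_k$ runs over the non-backtracking walks from $x\to e$ to $\beta$ with $g(\gamma)\ge2$. By Lemma~\ref{lem:L2}(a) and Lemma~\ref{lem:count}(ii) with $j=2$, these rows contribute $\lesssim\theta^k/n$ to $\E\|R_k\|_F^2$.

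\paragraph{Rows in $V$.} Let $\Gamma^V$ denote the rows of $\Gamma$ indexed by $V$. For $x\in V$,
\[
(\uL\Gamma)_{x,\beta}=\Big(\Gamma_{x,\beta}-\sum_{e\ni x,\ e\in H}\Gamma_{x\to e,\,\beta}\Big)+z(\E A\cdot\Gamma^V)_{x,\beta}+z\big((\bar A-\E A)\Gamma^V\big)_{x,\beta}.
\]
The constant term is again the entry of $I$. Let $k\ge1$. By \eqref{eq:mean}, the last summand contributes to $R_k$ a matrix whose expected squared Frobenius norm is at most $Cn^{-2}\,\E\|\Gamma_{k-1}\|_F^2\lesssim\theta^k/n$.

In the first summand, a tangle-free walk of length $k$ has weight $(1-a_{e_0})\xi^{E(\gamma)}$. By \eqref{eq:xi}, this equals $p_{e_0}(\xi^{E(\gamma)}-\xi^{E(\gamma)\setminus\{e_0\}})$. In the second summand, each $\gamma\in\cW_k$ has weight $p_{e_0}\xi^{E(\gamma')}$. Write $t_\gamma=\ind\{\gamma\text{ is tangle-free}\}$. The coefficient of $z^k$ in these two summands together is
\begin{equation}\label{eq:vertex}
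\sum_\gamma p_{e_0}\Big(\xi^{E(\gamma')}+t_\gamma\xi^{E(\gamma)}-t_\gamma\xi^{E(\gamma)\setminus\{e_0\}}\Big)
=\sum_\gamma p_{e_0}\Big(b_\gamma\,\xi^{E(\gamma)}+b'_\gamma\,\xi^{E(\gamma)\setminus\{e_0\}}\Big).
\end{equation}
Here $\gamma\in\cW_k$ runs over the walks from $x$ to $\beta$, and
\[
(b_\gamma,b'_\gamma)=
\begin{cases}
(t_\gamma,\ 1-t_\gamma)&\text{if }e_0\notin E(\gamma'),\\
(1+t_\gamma,\ -t_\gamma)&\text{if }e_0\in E(\gamma').
\end{cases}
\]

The point of the centering is that $b'_\gamma\ne0$ only if $\gamma$ is non-backtracking and $g(\gamma)\ge1$. In the first case $\gamma$ is non-backtracking, and $t_\gamma=0$ means $g(\gamma)\ge2$. In the second case, $t_\gamma=1$ means that $\gamma$ is a non-backtracking walk that returns to $e_0$, which requires a cycle.

We apply Lemma~\ref{lem:L2}(a) to the $b$ terms, using $p_{e_0}\le C/n$, and Lemma~\ref{lem:L2}(b) to the $b'$ terms. The contribution of \eqref{eq:vertex} to $\E\|R_k\|_F^2$ is then
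\[
\lesssim\frac1{n^2}\sum_{\gamma\in\cW_k}v^{E(\gamma)}+\frac1n\sum_{\gamma\in\cW_k:\ g(\gamma)\ge1}v^{E(\gamma)}\lesssim\frac{\theta^k}{n},
\]
by Lemma~\ref{lem:count}(ii). This completes the proof of \eqref{eq:main}.

Finally, multiplying by $W$ on the right gains a factor $1/n$ in the bounds for \eqref{eq:edge} and \eqref{eq:vertex}, as it did for $\Gamma_k$. The remaining term is at most $Cn^{-2}\,\E\|\Gamma_{k-1}W\|_F^2$. Hence $\E\|R_kW\|_F^2\lesssim\theta^k/n^2$, and the proposition is proved. \qed

\appendix

\section{Proof of Theorem~\ref{thm:vec}}\label{sec:vec}

We use the following identities, which are immediate from the definitions:
\[
T=SJ,\quad SS^*=D,\quad SJS^*=A,\quad J^2=(q-2)J+(q-1)I,\quad TT^*=(q-2)A+(q-1)D .
\]
Let $Y_k=\Gamma_k^VW$, an $n\times r$ matrix. Put $\Theta_0=I_r$, and $\Theta_k=\theta^{k-1}(\theta I_r+(q-2)\Lambda)$ for $k\ge1$.

\subsection{Inner products of walk sums}

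\begin{lemma}\label{lem:gram}
For all $k,l\ge0$, we have $\E\,\|Y_k^*Y_l-\ind\{k=l\}\Theta_k\|_F\le C^{k+l+1}n^{-1/2}$.
\end{lemma}

\begin{proof}
Since $Y_0=\Phi$, we may assume $k+l\ge1$. The $(i,j)$ entry of $nY_k^*Y_l$ is
\[
X=\sum_{\gamma,\hat\gamma}\tilde\phi_i(x_k)\,\tilde\phi_j(\hat x_l)\,\xi^{E(\gamma)}\xi^{E(\hat\gamma)} .
\]
The sum is over pairs of tangle-free walks of lengths $k$ and $l$ that start at the same vertex and end at vertices.

\emph{Mean.} Only pairs with $E(\gamma)=E(\hat\gamma)$ contribute. By Lemma~\ref{lem:count}, those with a cycle contribute $O(C^{k+l})$. If there is no cycle, then $k=l$, and the two walks can differ only in their last vertex. These pairs give a sum over acyclic non-backtracking sequences $(x_0,e_0,\dots,x_{k-1},e_{k-1})$ of
\[
v_{e_0}\cdots v_{e_{k-1}}\sum_{y,y'\in e_{k-1}\setminus\{x_{k-1}\}}\tilde\phi_i(y)\tilde\phi_j(y').
\]
Replace each $v_e$ by $p_e$, and admit also the sequences that backtrack or have a cycle. This changes the sum by $O(C^k)$. Indeed, in each added sequence some $e_s$ contains a vertex of an earlier hyperedge other than $x_s$, which costs a factor $Ck/n$ by \eqref{eq:deg}.

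The row sums of $\E A$ are $\theta+O(n^{-1})$. So for fixed $x_{k-1}$, summing over the first $k-1$ steps gives $\theta^{k-1}+O(C^k/n)$. Summing over the last step gives
\[
\tilde\phi_i^*\,\E[TT^*]\,\tilde\phi_j=n(\theta+(q-2)\nu_i)\ind\{i=j\}+O(1).
\]
Hence $\E X=n\ind\{k=l\}(\Theta_k)_{ij}+O(C^{k+l})$.

\emph{Variance.} Expand $\operatorname{Var}X$ over two pairs of walks. The covariance vanishes unless the pairs share a hyperedge. In that case the union $U$ of the four hyperedge sets is connected, and $h=|U|\le2(k+l)$. As $|\xi_e|\le1$ and $\E|\xi_e|=2p_e$, the covariance is at most $2^{h+1}p^U$ in absolute value. Each $U$ arises from at most $C^{k+l}$ quadruples: choose four subsets of $U$ and use Lemma~\ref{lem:count}(i), noting that a walk of length zero is determined by its partner.

The sum of $p^U$ over connected $U$ of size $h$ is at most $nC^h$. To see this, explore $U$ in breadth-first order from one of its vertices, and record how many new hyperedges are found at each vertex. There are at most $2^{(q+1)h}$ records. Given the record, each successive hyperedge must contain a known vertex, so it has total weight $d+O(n^{-1})$. Therefore $\operatorname{Var}X\le nC^{k+l}$, and the lemma follows.
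\end{proof}

\subsection{The overlap}

Work on the event of Section~\ref{sec:proof}, with $\delta=1/4$. Fix $i\le r_0$ and let $z=1/\lambda_i(B)=1/\nu_i+O(n^{-\delta})$. Below, $c>0$ may decrease from line to line.

\paragraph{From $\tilde B$ to $L(z)$.} The matrix $A+D=\sum_{e\in H}\ind_e\ind_e^*$ is positive semidefinite. Taking expectations and testing on $\tilde\phi_i$ gives $\nu_i\ge-d$, a bound also noted in \cite{FSZ}. Together with $\nu_i^2>(q-1)d>1$, this excludes $\nu_i\in\{1,-(q-1)\}$. So $\omega=(1-z)(1+(q-1)z)$ is nonzero for large $n$.

The formula for $J^2$ shows that $I+zJ$ is invertible, with $zJ(I+zJ)^{-1}=(zJ-(q-1)z^2I)/\omega$. The Schur complement of this block in $L(z)$ is therefore
\[
\omega^{-1}\big(\omega I-zA+(q-1)z^2D\big).
\]
It is singular, by \eqref{eq:lin}. Eliminating the first $n$ coordinates from the eigenvalue equation of $\tilde B$ shows that its nonzero kernel vectors are exactly the vectors $u$ of the theorem. Thus such vectors exist, and each one is the $V$-part of some $w\in\ker L(z)$.

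\paragraph{The direction of $u$.} Put $\zeta=z\Lambda W^*w$. By \eqref{eq:lin}, $w=\uL(z)^{-1}W\zeta$. In particular $\zeta\ne0$, and we rescale so that $\|\zeta\|=1$. Then $\Phi^*u=M(z)\zeta$ and $\zeta=z\Lambda M(z)\zeta$. By \eqref{eq:M}, $(I_r-z\Lambda)\zeta=O(n^{-\delta})$. Hence $\zeta_j=O(n^{-\delta})$ whenever $\nu_j\ne\nu_i$. The vector $\phi=\sum_{j:\nu_j=\nu_i}\zeta_j\phi_j$ is an eigenvector of $Q$ for $\mu_i$, real if $u$ is real, and
\begin{equation}\label{eq:dir}
\langle\tilde\phi,u\rangle/\|\tilde\phi\|=1+O(n^{-\delta}).
\end{equation}

\paragraph{The norm of $u$.} Fix a constant $\rho_0$ with $1/|\nu_{r_0}|<\rho_0<\theta^{-1/2}$, so that $|z|\le\rho_0$ for large $n$. By \eqref{eq:inverse},
\[
\Big\|u-\sum_kz^kY_k\zeta\Big\|\le2\Big(\sum_k\rho_0^k\|\Gamma_k\|_F\Big)\Big(\sum_k\rho_0^k\|R_kW\|_F\Big).
\]
The right side has expectation $O(n^{-1/2})$, by \eqref{eq:extra}. Next, we claim that
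\[
\E\sum_{k,l}\rho_0^{k+l}\,\|Y_k^*Y_l-\ind\{k=l\}\Theta_k\|_F=O(n^{-c}).
\]
For $k+l\le c_0\log n$, with $c_0$ small, this follows from Lemma~\ref{lem:gram}. By \eqref{eq:extra}, every remaining term has expectation at most $C(k+l+1)^C(\rho_0\sqrt\theta)^{k+l}$, and these bounds sum to $O(n^{-c})$.

By Markov's inequality, with probability at least $1-n^{-c}$, and simultaneously for all $i$ and $u$,
\[
\|u\|^2=\sum_{k\ge0}|z|^{2k}\zeta^*\Theta_k\zeta+O(n^{-c})
=\frac{1+(q-2)\nu_i|z|^2}{1-\theta|z|^2}+O(n^{-c})
=\frac{1+(q-2)/\nu_i}{1-\tau_i}+O(n^{-c}).
\]
By \eqref{eq:dir}, $\|u\|\ge1-o(1)$. Dividing \eqref{eq:dir} by $\|u\|$ proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{ACKZ} M.~C. Angelini, F.~Caltagirone, F.~Krzakala and L.~Zdeborov\'a. Spectral detection on sparse hypergraphs. \emph{53rd Allerton Conference}, 2015.

\bibitem{Bass} H.~Bass. The Ihara--Selberg zeta function of a tree lattice. \emph{Internat. J. Math.} 3, 1992.

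\bibitem{BGN} F.~Benaych-Georges and R.~R. Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. \emph{Adv. Math.} 227, 2011.

\bibitem{BCG} C.~Bordenave, D.~Chafa\"i and D.~Garc\'ia-Zelada. Convergence of the spectral radius of a random matrix through its characteristic polynomial. \emph{Probab. Theory Related Fields} 182, 2022.

\bibitem{BLM} C.~Bordenave, M.~Lelarge and L.~Massouli\'e. Nonbacktracking spectrum of random graphs: community detection and nonregular Ramanujan graphs. \emph{Ann. Probab.} 46, 2018.

\bibitem{Bowen} L.~Bowen. Strong convergence of the degree regular block model by the polynomial method. arXiv:2612.17118.

\bibitem{BSXY} C.~Brennecke, A.~Schertzer, C.~Xu and H.-T. Yau. The two point function of the SK model without external field at high temperature. arXiv:2212.14476.

\bibitem{CGTV} C.-F. Chen, J.~Garza-Vargas, J.~A. Tropp and R.~van Handel. A new approach to strong convergence. arXiv:2405.16026.

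\bibitem{Coste} S.~Coste. Sparse matrices: convergence of the characteristic polynomial seen from infinity. arXiv:2106.00593.

\bibitem{EG} A.~El Alaoui and J.~Gaitonde. Bounds on the covariance matrix of the Sherrington--Kirkpatrick model. arXiv:2212.02445.

\bibitem{FSZ} M.~Fernandez V, L.~Stephan and Y.~Zhu. Achieving the Kesten--Stigum bound in the non-uniform hypergraph stochastic block model. arXiv:2604.20907.

\bibitem{Friedman} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195, 2008.

\bibitem{HS} S.~B. Hopkins and D.~Steurer. Efficient Bayesian estimation from few samples: community detection and related problems. \emph{FOCS}, 2017.

\bibitem{K13} F.~Krzakala, C.~Moore, E.~Mossel, J.~Neeman, A.~Sly, L.~Zdeborov\'a and P.~Zhang. Spectral redemption in clustering sparse networks. \emph{Proc. Natl. Acad. Sci. USA} 110, 2013.

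\bibitem{MNS} E.~Mossel, J.~Neeman and A.~Sly. A proof of the block model threshold conjecture. \emph{Combinatorica} 38, 2018.

\bibitem{PZ} S.~Pal and Y.~Zhu. Community detection in the sparse hypergraph stochastic block model. \emph{Random Structures Algorithms} 59, 2021.

\bibitem{SZ} L.~Stephan and Y.~Zhu. Sparse random hypergraphs: Non-backtracking spectra and community detection. arXiv:2203.07346.

\bibitem{Tao} T.~Tao. Outliers in the spectrum of iid matrices with bounded rank perturbations. \emph{Probab. Theory Related Fields} 155, 2013.

\end{thebibliography}

\end{document}
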